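\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\uu}{\mathfrak u}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\title{Eigenvalues of Siegel Intertwining Operators by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

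\begin{abstract}
Let $P$ be the Siegel parabolic subgroup of a linear, orthogonal, or symplectic group $G\subseteq\GL_{2n}(\FF_q)$. Elber and Lheem diagonalized the standard intertwining operator on $\Ind_P^G\chi$ by means of computer-verified $q$-identities. We give a short proof which covers all of their groups and characters. One double count shows that the operator is triangular on a space of polynomials in one variable, so its eigenvalues can be read off as leading coefficients. No $q$-series identity or M\"obius inversion is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The operator studied here comes from the doubling method, which attaches gamma factors to representations of classical groups; see \cite[Section~1]{EL} and \cite[Section~3]{GZ} for accounts over finite fields. To fix ideas, let $q$ be an odd prime power, let $G=\SL_{2n}(\FF_q)$, and let $P\subseteq G$ consist of the matrices whose lower-left $n\times n$ block vanishes. The zeta functions of the method are built from vectors $f\in\Ind_P^G\chi$, where $\chi$ is a character of $P$. Their functional equation compares $f$ with
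\[If(g)\coloneqq\sum_{B\in\FF_q^{n\times n}}f\left(\begin{bmatrix}&1_n\\-1_n\end{bmatrix}\begin{bmatrix}1_n&B\\&1_n\end{bmatrix}g\right),\]
and normalizing the gamma factor calls for the eigenvalues of $I$ or of $I\circ I$.

Elber and Lheem \cite{EL} computed these eigenvalues. For $\SL_{2n}$, the difficult case is $\chi=1$, where their result reads as follows. We write $(q;q)_i\coloneqq(1-q)\cdots(1-q^i)$.

\begin{theorem}\label{thm:main}
In a suitable basis of $(\Ind_P^G1)^P$, indexed by $\{0,\ldots,n\}$, the $(i,j)$ entry of $I$ is
\[(-1)^{i+j-n}q^{n^2-i^2+\binom{i+j-n}2}\frac{(q;q)_i^2}{(q;q)_{n-j}^2(q;q)_{i+j-n}}\]
for $i+j\ge n$ and is zero otherwise. Both on this space and on all of $\Ind_P^G1$, the operator $I$ is diagonalizable with eigenvalues
\[(-1)^{n-i}q^{\binom n2+\binom{i+1}2},\qquad 0\le i\le n.\]
\end{theorem}

\begin{remark}
Section~4 of \cite{EL} treats the six groups $\GL_{2n}$, $\SL_{2n}$, $\GO_{2n}$, $\OO_{2n}$, $\GSp_{2n}$, and $\Sp_{2n}$, with both trivial and quadratic characters. We prove all of these cases in Theorems~\ref{thm:trivial} and~\ref{thm:quadratic} and Proposition~\ref{prop:generic}. The matrix Gauss sums of \cite[Section~3]{EL} are a separate topic, which we neither use nor revisit.
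\end{remark}

The proof in \cite{EL} starts from the entries of $I$, reduces them to auxiliary matrices, and guesses explicit triangular forms for those. The guesses are confirmed by two $q$-hypergeometric identities proved with computer algebra.

Our argument does not need the entries. View $\Ind_P^G1$ as the space of functions of an $n$-dimensional subspace $X\subseteq\FF_q^{2n}$, so that $I$ sums over the complements of $X$. If $L$ is the subspace fixed by $P$, then the $P$-invariant functions are the polynomials of degree at most $n$ in $x\coloneqq|X\cap L|$. For $0\le k\le n$, we have
\begin{equation}\label{eq:intro}
I\prod_{t=0}^{k-1}\left(x-q^t\right)=q^{n(n-k)}\prod_{t=0}^{k-1}\left(q^n-q^tx\right).
\end{equation}
Indeed, both sides count the ways to choose a complement $Y$ of $X$ and a list of $k$ independent vectors in $Y\cap L$. On the left, $Y$ is chosen first. On the right, one first chooses $k$ vectors of $L$ which are independent modulo $X$, and then a complement containing them. Comparing the coefficients of $x^k$ gives the eigenvalues in Theorem~\ref{thm:main}, with $i=n-k$. For the other groups, only the constant $q^{n(n-k)}$ changes, and a quadratic character only puts a weight on the count.

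We should explain how this relates to earlier work. For trivial characters, $I$ is the adjacency operator of a $q$-Kneser graph or of its analogue for a polar space, and these spectra were known before \cite{EL}. They follow from the association schemes studied by Delsarte \cite{Del} and Stanton \cite{Sta}, or from Iwahori--Hecke algebras as in Brouwer \cite{Bro}; Lv and Wang \cite{LW} put Delsarte's sum in closed form. The shortest earlier proof known to us, and the closest to ours, is the inclusion-matrix method of Frankl and Wilson \cite{FW}; see also \cite[Chapter~9]{GM}. It too counts the complements through a given subspace, but it must then express disjointness matrices in terms of inclusion matrices, by M\"obius inversion in the subspace lattice. In \eqref{eq:intro}, that step and those matrices disappear, because both sides are already polynomials in the same variable.

Triangularizing an antitriangular matrix by polynomial degree is an idea used by Britnell and Wildon \cite[Section~2]{BW}, and it is implicit in the Vandermonde conjugations of \cite{EL}. Counting independent vectors in a kernel, the form our count takes below, is the usual way to find moments of random matrices over finite fields. Finally, the function $\theta$ which we use for quadratic characters is a rescaling of the Maslov sign of Moorhouse and Williford \cite[Section~4]{MW}, who use generating functions to find the eigenvalues of the associated symplectic scheme when $q\equiv1\pmod4$. The link between this sign and Gauss sums is familiar from the Weil representation \cite{Tho}. None of these works is an input to our proofs. Beyond linear algebra, the eigenvalue computation uses only Witt's extension theorem and the quadratic Gauss sum.

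\subsection{Layout}
Section~\ref{sec:setup} fixes notation and reduces the problem to functions on $n+1$ double cosets. Section~\ref{sec:eigen} carries out the count and applies it to trivial and then to quadratic characters, before dealing with the characters that remain.

\section{Group-Theoretic Preliminaries}\label{sec:setup}
This section collects the standard facts that we need, with proofs. The conventions agree with those of \cite{EL}.

\subsection{Groups and Double Cosets}
Let $q$ be an odd prime power, let $n\ge1$, and let $G$ be one of the six groups listed above, over $\FF_q$. Put $\varepsilon\coloneqq1$ for the orthogonal groups and $\varepsilon\coloneqq-1$ for the others. For $0\le s\le n$ and $B\in\FF_q^{n\times n}$, define
\[\eta_s\coloneqq\begin{bmatrix}1_{n-s}\\&&&\varepsilon1_s\\&&1_{n-s}\\&1_s\end{bmatrix},\qquad J\coloneqq\eta_n=\begin{bmatrix}&\varepsilon1_n\\1_n\end{bmatrix},\qquad u(B)\coloneqq\begin{bmatrix}1_n&B\\&1_n\end{bmatrix}.\]
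The groups $\GO_{2n}$ and $\GSp_{2n}$ are defined by $gJg^\intercal=m(g)J$ with $m(g)\in\FF_q^\times$, and on $\GL_{2n}$ we put $m\coloneqq\det$. The kernels of $m$ are $\OO_{2n}$, $\Sp_{2n}$, and $\SL_{2n}$, and they contain every $\eta_s$. The space $\uu\coloneqq\{B:u(B)\in G\}$ consists of all matrices in the linear case, the alternating ones in the orthogonal case, and the symmetric ones in the symplectic case. For $B\in\uu$, we let $B_s$ be the lower-right $s\times s$ corner of $B$, and we abbreviate
\[w_s(B)\coloneqq J^{-1}u(B)\eta_s.\]

Vectors are rows, and matrices act on the right. The Siegel parabolic $P=\left\{\begin{bsmallmatrix}A&*\\&D\end{bsmallmatrix}\in G\right\}$ is then the stabilizer of $L\coloneqq0\oplus\FF_q^n$, and $Lg$ is spanned by the bottom half of $g$. Our variable is the function
\[x(g)\coloneqq|Lg\cap L|,\]
which is the size of the kernel of the lower-left block of $g$.

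\begin{lemma}\label{lem:cosets}
Fix $s\in\{0,\ldots,n\}$.
\begin{enumerate}
\item[(a)] The double coset $P\eta_sP$ is the set where $x=q^{n-s}$.
\item[(b)] For $B\in\uu$, we have $x(w_s(B))=|\ker B_s|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), it is clear that $x=q^{n-s}$ on $P\eta_sP$. Conversely, suppose that $X=Lg$ meets $L$ in dimension $n-s$. We need $p\in P$ with $Xp=L\eta_s$. Extend a basis of $X\cap L$ to a basis of $L$ and to a basis of $X$, and do the same with $L\eta_s$ in place of $X$. Matching these bases gives an isomorphism $L+X\to L+L\eta_s$. In the linear case, extend it to $\FF_q^{2n}$ and correct the determinant by a diagonal matrix. In the other cases, $L$ and $X$ are their own orthogonal complements, so the form pairs $L/(X\cap L)$ perfectly with $X/(X\cap L)$. If the added basis vectors are chosen dual to each other, our isomorphism is an isometry, and Witt's theorem extends it to an isometry of $\FF_q^{2n}$.

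For (b), the bottom half of $w_s(B)$ is
\begin{equation}\label{eq:bottom}
\varepsilon\begin{bmatrix}1_n&B\end{bmatrix}\eta_s=\varepsilon\left[\begin{array}{cc|cc}1_{n-s}&*&*&0\\0&B_s&*&\varepsilon1_s\end{array}\right],
\end{equation}
where the stars are the other three blocks of $B$. The kernel of the left half has size $|\ker B_s|$.
\end{proof}

\subsection{The Intertwining Operator}
Given characters $\alpha,\beta\colon\FF_q^\times\to\CC^\times$, we define two characters of $P$ by
\[\chi(p)\coloneqq\alpha(m(p))\beta(\det D)^{-1}\quad\text{and}\quad\chi^J(p)\coloneqq\alpha(m(p))\beta(\det A)^{-1},\qquad p=\begin{bmatrix}A&*\\&D\end{bmatrix}.\]
They coincide if $\beta=1$, and also if $\beta^2=1$ and $G=\ker m$. The space $\Ind_P^G\chi$ consists of the functions $f\colon G\to\CC$ with $f(pg)=\chi(p)f(g)$, and
\[If(g)\coloneqq\sum_{B\in\uu}f\left(J^{-1}u(B)g\right).\]
This operator commutes with right translations. It maps $\Ind_P^G\chi$ to $\Ind_P^G\chi^J$ and back, because $\diag(A,D)\in P$ normalizes $u(\uu)$ and is conjugated by $J$ to $\diag(D,A)$. Let
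\[\HH\coloneqq\{f\colon G\to\CC\mid f(pgp')=\chi(pp')f(g)\text{ for all }p,p'\in P\text{ and }g\in G\}.\]
By Lemma~\ref{lem:cosets}, an element of $\HH$ is determined by its values at $\eta_0,\ldots,\eta_n$. Let $f_0\in\HH$ be the extension of $\chi$ by zero.

\begin{lemma}\label{lem:reduce}
Fix $\chi$ as above, and let $S\coloneqq\ker m$.
\begin{enumerate}
\item[(a)] Restriction to $S$ is a bijection $\Ind_P^G\chi\to\Ind_{P\cap S}^S\chi$ which commutes with $I$.
\item[(b)] A $G$-endomorphism of $\Ind_P^G\chi$ which kills $f_0$ is zero.
\item[(c)] If $\chi=\chi^J$, then $I$ is diagonalizable on $\Ind_P^G\chi$, it preserves $\HH$, and all of its eigenvalues occur on $\HH$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $G=PS$ and $J^{-1}u(B)\in S$. Part (b) holds because the right translates of $f_0$ span $\Ind_P^G\chi$. For (c), the standard inner product satisfies
\[\langle If,h\rangle=|\uu|\sum_{g\in G}f(J^{-1}g)\overline{h(g)}\qquad\text{and}\qquad\langle f,Ih\rangle=|\uu|\sum_{g\in G}f(Jg)\overline{h(g)},\]
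since $f$ and $h$ are left-invariant under $u(\uu)$. As $J=\varepsilon J^{-1}$, the adjoint of $I$ is $\beta(\varepsilon)^nI$, so $I$ is diagonalizable. It preserves $\HH$ because it commutes with right translations, and by (b) its minimal polynomial on $\HH$ annihilates all of $\Ind_P^G\chi$.
\end{proof}

\section{Computation of the Eigenvalues}\label{sec:eigen}
We now prove \eqref{eq:intro} for all six groups at once and draw the consequences.

\subsection{A Double Count}
For $0\le k\le n$, let
\[\varphi_k(z)\coloneqq\prod_{t=0}^{k-1}\left(z-q^t\right).\]
A vector space with $z$ elements has exactly $\varphi_k(z)$ linearly independent $k$-tuples. Also let $N_k$ be the number of $B\in\uu$ whose last $k$ rows vanish, so that
\[N_k=\begin{cases}q^{n(n-k)}&\text{if }G\in\{\GL_{2n},\SL_{2n}\},\\q^{\binom{n-k}2}&\text{if }G\in\{\GO_{2n},\OO_{2n}\},\\q^{\binom{n-k+1}2}&\text{if }G\in\{\GSp_{2n},\Sp_{2n}\}.\end{cases}\]

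\begin{proposition}\label{prop:count}
For $0\le k\le n$, we have the following identity in $\Ind_P^G1$:
\[I\big(\varphi_k(x)\big)=N_k\prod_{t=0}^{k-1}\left(q^n-q^tx\right).\]
\end{proposition}
\begin{proof}
We compare values at $\eta_s$, where $x=q^{n-s}$. By Lemma~\ref{lem:cosets}, the left side is $\sum_{B\in\uu}\varphi_k(|\ker B_s|)$. This counts the ways to choose $B\in\uu$ and independent $v_1,\ldots,v_k\in\FF_q^s$ with $v_iB_s=0$ for all $i$. If $k>s$, both sides vanish.

Otherwise, choose the vectors first, in $\varphi_k(q^s)$ ways. To count the possible $B$, we may assume that the $v_i$ are the last $k$ standard basis vectors, by a substitution
\begin{equation}\label{eq:congruence}
B\mapsto aBa^\intercal,\qquad a=\diag(1_{n-s},a_0),\quad a_0\in\GL_s(\FF_q).
\end{equation}
The condition is then that the last $k$ rows of $B$ vanish, apart from their $k(n-s)$ entries in the first $n-s$ columns, which are free. The total is therefore
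\[\varphi_k(q^s)\,q^{k(n-s)}N_k=N_k\prod_{t=0}^{k-1}\left(q^n-q^tq^{n-s}\right).\qedhere\]
\end{proof}

\subsection{Eigenvalues for Trivial Characters}
Let
\[\lambda_k\coloneqq(-1)^kq^{\binom k2}N_k\]
be the coefficient of $x^k$ on the right side of Proposition~\ref{prop:count}.

\begin{theorem}\label{thm:trivial}
Let $G$ be any of the six groups, and suppose $\beta=1$. Then $I$ is diagonalizable on $\Ind_P^G\chi$ with eigenvalues $\lambda_0,\ldots,\lambda_n$. This list gives the eigenvalues on $\HH$ with their multiplicities.
\end{theorem}
\begin{proof}
Multiplication by $\alpha\circ m$ commutes with $I$, so we may take $\chi=1$. The function $x$ takes distinct values on the $n+1$ double cosets, and $\varphi_k$ is monic of degree $k$. Hence $\varphi_0(x),\ldots,\varphi_n(x)$ is a basis of $\HH$. By Proposition~\ref{prop:count}, $I$ is triangular in this basis with diagonal entries $\lambda_k$. Lemma~\ref{lem:reduce}(c) finishes the proof.
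\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The listed eigenvalues are the $\lambda_{n-i}$, since $\binom{n-i}2+ni=\binom n2+\binom{i+1}2$. For the entries, use the basis of indicator functions $f_j$ of the sets $P\eta_jP$. By Lemma~\ref{lem:cosets}, $If_j(\eta_i)$ counts the $B$ for which $B_i$ has rank $r\coloneqq i+j-n$, so it vanishes if $r<0$. A matrix of rank $r$ is the product of an $i\times r$ and an $r\times i$ matrix of rank $r$, in exactly $|\GL_r(\FF_q)|$ ways. Thus, for $r\ge0$,
\[If_j(\eta_i)=q^{n^2-i^2}\frac{\varphi_r(q^i)^2}{\varphi_r(q^r)}.\]
Substituting $\varphi_r(q^i)=(-1)^rq^{\binom r2}(q;q)_i/(q;q)_{i-r}$ gives the stated entry.
\end{proof}

\subsection{Eigenvalues for Quadratic Characters}
In this subsection, $\beta$ has order $2$. Fix a nontrivial character $\psi\colon\FF_q\to\CC^\times$, and put $\gamma\coloneqq\sum_{y\in\FF_q}\psi(y^2)$. We recall the classical formulas
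\begin{equation}\label{eq:gauss}
\sum_{y\in\FF_q}\psi(cy^2)=\beta(c)\gamma\quad\text{for }c\in\FF_q^\times,\qquad\text{and}\qquad\gamma^2=\beta(-1)q.
\end{equation}
To reuse our count, we need a nowhere-vanishing element of $\HH$ to replace the constant function $1$.

\begin{lemma}\label{lem:theta}
Take $G\in\{\OO_{2n},\Sp_{2n}\}$. There is a nowhere-vanishing $\theta\in\HH$ such that, for all $s$ and all $B\in\uu$,
\[\frac{\theta(w_s(B))}{\theta(\eta_s)}=\begin{cases}1&\text{if }G=\OO_{2n},\\ \gamma^{-n}\sum_{v\in\FF_q^s}\psi(-vB_sv^\intercal)&\text{if }G=\Sp_{2n}.\end{cases}\]
\end{lemma}
\begin{proof}
Put $\tau\coloneqq1$ for $\OO_{2n}$ and $\tau\coloneqq\gamma/q$ for $\Sp_{2n}$, and set $\theta(p\eta_sp')\coloneqq\chi(pp')\tau^s$. Write $X\coloneqq L\eta_s=L\eta_s^{-1}$. There are three steps.
\begin{enumerate}
\item To see that $\theta$ is well-defined, we need $\chi(p)=\chi(\eta_sp\eta_s^{-1})$ whenever both arguments lie in $P$. Such a $p$ preserves $L$ and $X$, and the two values are $\beta(\det p|_L)$ and $\beta(\det p|_X)$. They agree because $\beta=\beta^{-1}$ and $p$ has inverse determinants on the dual spaces $L/(X\cap L)$ and $X/(X\cap L)$.

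\item Next, we simplify $B$. If $B'\in\uu$ has $B'_s=0$, then $u(B')$ preserves $X$. So $w_s(B)^{-1}w_s(B+B')=\eta_s^{-1}u(B')\eta_s$ is a unipotent element of $P$, on which $\chi$ is trivial. Also, the substitution \eqref{eq:congruence} conjugates $w_s(B)$ by $\diag(a^{-\intercal},a)\in P$. Neither operation affects either side of the claim. We may therefore assume that $B=\diag(0_{n-s},0_{s-r},E)$ with $E$ invertible of size $r$.

\item With these block sizes, the bottom half \eqref{eq:bottom} of $w_s(B)$ factors as
\[\diag(\varepsilon,1,\varepsilon E)\cdot\big[\diag(1,0,1)\ \big|\ \diag(0,1,0)\big]\cdot u\big(\diag(0,0,\varepsilon E^{-1})\big).\]
The middle factor is the bottom half of a conjugate of $\eta_{n-s+r}$ by a permutation matrix in $P$. Hence
\[\theta(w_s(B))=\big(\beta(\varepsilon)\tau\big)^{n-s}\cdot\beta(\det(\varepsilon E))\tau^r.\]
For $\OO_{2n}$, this equals $1$, because the alternating matrix $E$ has square determinant. For $\Sp_{2n}$, we may take $E$ diagonal. Then \eqref{eq:gauss} gives $\beta(-1)\tau=\gamma^{-1}$ and $\beta(\det(-E))\tau^r=q^{-s}\sum_v\psi(-vB_sv^\intercal)$. Since $\gamma^{s-n}q^{-s}=\gamma^{-n}\theta(\eta_s)$, the claim follows.\qedhere
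\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:quadratic}
Suppose $\beta$ has order $2$. Put $c_k\coloneqq1$ in the orthogonal case and $c_k\coloneqq\gamma^{-n}q^k$ in the symplectic case.
\begin{enumerate}
\item[(a)] If $G\in\{\OO_{2n},\Sp_{2n}\}$, then $I$ is diagonalizable on $\Ind_P^G\chi$ with eigenvalues $c_k\lambda_k$ for $0\le k\le n$. This list gives the eigenvalues on $\HH$ with their multiplicities.
\item[(b)] If $G\in\{\GO_{2n},\GSp_{2n}\}$, then $I\circ I$ is diagonalizable on $\Ind_P^G\chi$, and its set of eigenvalues is $\{(c_k\lambda_k)^2:0\le k\le n\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (b) follows from (a) by Lemma~\ref{lem:reduce}(a). For (a), the functions $\theta\varphi_k(x)$ form a basis of $\HH$, because $\theta$ never vanishes. We claim that
\[I\big(\theta\varphi_k(x)\big)=c_k\,\theta\cdot I\big(\varphi_k(x)\big).\]
Given this, Proposition~\ref{prop:count} makes $I$ triangular with diagonal entries $c_k\lambda_k$, and Lemma~\ref{lem:reduce}(c) applies.

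We check the claim at $\eta_s$. The left side counts the same tuples $(B,v_1,\ldots,v_k)$ as in Proposition~\ref{prop:count}, now with weight $\theta(w_s(B))$. For $\OO_{2n}$, this weight is $\theta(\eta_s)$, and we are done. For $\Sp_{2n}$, fix the $v_i$, and consider the space of $B\in\uu$ with $v_iB_s=0$ for all $i$. On this space, the linear form $B\mapsto vB_sv^\intercal$ is zero if $v$ lies in the span of the $v_i$. Otherwise it is nonzero: take $B_s=y^\intercal y$, where $y\in\FF_q^s$ has $v_iy^\intercal=0$ for all $i$ and $vy^\intercal\ne0$. Thus $\sum_v\psi(-vB_sv^\intercal)$ has average $q^k$ on this space. By Lemma~\ref{lem:theta}, the average weight is $c_k\theta(\eta_s)$, as claimed.
\end{proof}

\begin{remark}
Written out, the eigenvalues of $I$ for $\OO_{2n}$ with $\beta^2=1$, for $\Sp_{2n}$ with $\beta=1$, and for $\Sp_{2n}$ with $\beta$ of order $2$ are respectively
\[(-1)^kq^{\binom k2+\binom{n-k}2},\qquad(-1)^kq^{\binom k2+\binom{n-k+1}2},\qquad(-1)^k\gamma^{-n}q^{\binom{k+1}2+\binom{n-k+1}2}.\]
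The lists in \cite[Sections~4.4 and~4.5]{EL}, which are split by the parity of $n$, result from completing the square: $\binom j2+\binom{N-j}2=\frac{N(N-2)}4+\left(j-\frac N2\right)^2$.
\end{remark}

\subsection{The Remaining Characters}
In all other cases, $I\circ I$ is a scalar. For completeness, we include the usual Mackey-theoretic argument, which is also the method of \cite[Sections~2.3 and~2.4]{EL}.

\begin{proposition}\label{prop:generic}
Suppose that $\beta^2\ne1$, or that $\beta\ne1$ and $G\in\{\GL_{2n},\SL_{2n}\}$. Then $I\circ I$ acts on $\Ind_P^G\chi$ as $\beta(\varepsilon)^n|\uu|$. If $G=\SL_{2n}$ and $\beta$ has order $2$, then both square roots of this scalar are eigenvalues of $I$.
\end{proposition}
\begin{proof}
For the first assertion, Lemma~\ref{lem:reduce}(a) lets us replace $\SL_{2n}$ by $\GL_{2n}$. Then $G$ contains a diagonal matrix $d$ with $\beta(d_n)\ne\beta(d_{2n})$ and all other diagonal entries equal to $1$: for a suitable $b$, take $(d_n,d_{2n})=(b,b^{-1})$ if $\beta^2\ne1$, and take $(b,1)$ otherwise. For $s\ge1$, conjugation by $\eta_s$ swaps $d_n$ and $d_{2n}$, so it changes $\chi(d)$. This forces $f(\eta_s)=0$ for all $f\in\HH$, and hence $\HH=\CC f_0$. By Lemma~\ref{lem:reduce}(b), $I\circ I$ is the scalar
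\[(IIf_0)(1)=\sum_{B,B'\in\uu}f_0\big(\varepsilon w_n(B)u(B')\big)=\beta(\varepsilon)^n|\uu|,\]
where we have used that $w_n(B)\in P$ only for $B=0$, and that $w_n(0)=1$. The same facts give $If_0(\eta_n)=1$. So $If_0$ is not a multiple of $f_0$, which proves the second assertion.
\end{proof}

We close by recovering the decomposition theorem stated in the introduction of \cite{EL}.

\begin{corollary}
Take $G=\SL_{2n}$. Then $\Ind_P^G\chi$ is multiplicity-free. It has $n+1$ irreducible constituents if $\beta=1$, two if $\beta$ has order $2$, and one otherwise.
\end{corollary}
\begin{proof}
Frobenius reciprocity gives $\dim\End_G(\Ind_P^G\chi)=\dim\HH$. If $\beta^2\ne1$, the matrix $d$ above lies in $\SL_{2n}$, so this dimension is $1$. If $\beta=1$, it is $n+1$. If $\beta$ has order $2$, it is at most $2$: for $0<s<n$, the argument above applies with $d_n$ a nonsquare, $d_1=d_n^{-1}$, and all other diagonal entries $1$. In the last two cases, $I$ has $n+1$ and $2$ distinct eigenvalues, respectively. So the endomorphism algebra is $\CC[I]$, which is commutative of the stated dimension.
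\end{proof}

\end{document}
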